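# Compute–Forward over Arbitrary Channels: A Larger Rate Region and a Strong Ensemble Converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pastore, Lim, Feng, Nazer and Gastpar established a simultaneous-decoding rate region for compute–forward with continuous auxiliaries, for linear additive channels and for finite constellations. They asked whether it extends to other channels, and whether it is optimal for random nested codes with $K$ users in the discrete and Gaussian settings. We answer both questions affirmatively. The region is achievable for every memoryless channel and all measurable modulation mappings, and its mutual-information form needs no finiteness assumption. Outside its closure, the error probability of random nested codes tends to one under any decoder. We obtain these results from an exact threshold for codes that share parity checks in an arbitrary pattern. Such codes achieve a larger region. On a six-user channel, it exceeds the closed convex hull of the earlier regions over all auxiliaries and modulation mappings.

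**Index Terms:** Compute–forward, lattice codes, linear codes, multiple-access channel, strong converse, supermodularity.

## I. Introduction

Consider a receiver that wants linear combinations of the codewords sent over a multiple-access channel. Following the source-coding example of Körner and Marton [2], the transmitters can gain by using codes with a common algebraic structure. For Gaussian channels this led to lattice-based compute–forward, with single-user decoding [3], [4] and later with sequential decoding [5].

Lim et al. [6], [7] analyzed simultaneous decoding of nested linear codes over finite fields. Pastore et al. [1] transferred the resulting region $\mathscr R(\mathbf A)$ to integer and continuous auxiliaries, and later treated a source-coding counterpart [8]. Their main theorem [1, Thm. 3] requires either a linear channel with additive noise or staircase modulation onto a finite constellation. In the converse direction, Sen, Lim and Kim [9] proved optimality within the random nested ensemble for two users over a finite field, when the desired combination is the one best matched to the channel. The conclusion of [1] leaves open both the extension to other channels and ensemble optimality for $K$ users.

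This paper treats both problems through one function on subspaces $V$ of coefficient vectors:
$$
\Delta(V)=(\text{rate of parity checks known for the combinations in }V)-(\text{their entropy given }Y).
$$
This function is supermodular, so it has a smallest maximizer $V^-$ and a largest maximizer $V^+$. We show that the receiver can recover every combination in $V^-$ and none outside $V^+$. The consequences are as follows.

1. A region containing $\mathscr R(\mathbf A)$ is achievable with no restriction on the channel or the modulation (Theorem 1). A mutual-information form of $\mathscr R(\mathbf A)$ is achievable for arbitrary auxiliary densities (Theorem 2).
2. For every $K$ and $\mathbf A$, the region $\mathscr R(\mathbf A)$ is optimal for random nested codes, with a strong converse (Theorem 3 and Corollary 1). For Gaussian channels this includes lattice ensembles whose field size grows with the blocklength (Theorem 4).
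3. The new region can be strictly larger even after $\mathscr R(\mathbf A)$ is optimized over all auxiliaries and convexified (Theorem 5).

Several ingredients have precedents. Lalitha et al. [10] used entropies of subspaces, and a canonical chain of subspaces, for distributed source coding over finite fields. Decoding by sampling the posterior follows Yassaee, Aref and Gohari [11]. Codes with less than fully shared structure appear in [12], [13]. Dithering is standard in lattice coding [4], [14]. Here the quantization remainder serves as the dither, so the channel input is never perturbed and no continuity of the channel is needed.

Sections II and III give the notation and the problem. Section IV introduces $\Delta$ and relates it to $\mathscr R(\mathbf A)$. Section V states the main results, Section VI treats two special cases, and Section VII concludes. Proofs are in the appendices.

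## II. Notation

Logarithms are binary, $[K]=\{1,\dots,K\}$ with $K\ge2$, and $R(T)=\sum_{k\in T}R_k$. We ignore the rounding of codebook sizes.

The codeword and coefficient alphabets $(\mathbb U,\mathbb A)$ are $(\mathbb F_q,\mathbb F_q)$ with $q$ prime, $(\mathbb Z,\mathbb Z)$, or $(\mathbb R,\mathbb Z)$. We call these the *finite-field*, *integer* and *continuous* settings. The first two are *discrete*. Put $\mathbb F=\mathbb F_q$ in the first and $\mathbb F=\mathbb Q$ otherwise. The symbol $\mathcal H$ denotes entropy $H$ in the discrete settings and differential entropy $h$ in the continuous one.

For a subspace $V\subseteq\mathbb F^K$ of row vectors, $\mathbf V$ is a matrix whose rows form a basis of $V\cap\mathbb A^K$ over $\mathbb A$. Over $\mathbb Z$, such a matrix is right-invertible and extends to a unimodular matrix. Its columns indexed by $T$ form $\mathbf V_T$. We call $T$ an *information set* of $V$ if $\mathbf V_T$ is square and nonsingular. The vectors supported on $S$ form $\mathbb F^S$. A bar denotes reduction modulo $q$, and $\bar V$ is the row space of $\bar{\mathbf V}$.

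## III. Problem Statement

### A. Channel and codes

Fix a memoryless channel $P_{Y|X_1,\dots,X_K}$ on standard Borel alphabets, and a matrix $\mathbf A\in\mathbb A^{L\times K}$ with row space $A\neq 0$. User $k$ maps a uniform message one-to-one to one of $2^{nR_k}$ codewords in $\mathbb U^n$, and applies a measurable map $x_k(\cdot)$ to each entry. The messages are independent. The receiver wants $\mathbf A\mathbf U$, where the rows of $\mathbf U$ are the transmitted codewords. A tuple $\mathbf R$ is *achievable* if the error probability can be made to vanish.

Let $\mathbf u=(U_1,\dots,U_K)^{\mathsf T}$ have independent entries with pmfs or densities $f_k$, and let $X_k=x_k(U_k)$. The following condition makes the entropies in our formulas finite.

**(F)** In the integer setting, $H(\mathbf u)$ is finite. In the continuous setting, $H(\lfloor\mathbf u\rfloor)$, $h(\mathbf u)$ and $I(\mathbf u;Y)$ are finite.

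### B. Random ensembles

A *discretization* consists of a positive integer $\nu$ and a prime $q$. In the continuous setting, put
$$Z_k=\lfloor\nu U_k\rfloor,\qquad Q_k=\nu U_k-Z_k,$$
and let $g_k$ be the density of $Q_k$. In the discrete settings, $\nu=1$, $Z_k=U_k$, $Q_k=0$ and $g_k=1$. Write $\mathbf z=(Z_k)_k$ and $\mathbf Q=(Q_k)_k$.

A discretization is *fine* if $q$ is large in the integer setting, and if both $\nu$ and $q/\nu$ are large in the continuous setting. In the finite-field setting, $q$ is fixed and the term imposes nothing.

For each nonempty $S\subseteq[K]$, draw a uniform matrix $\mathbf G_S\in\mathbb F_q^{n\times\ell_S}$. Its columns are the parity checks shared by the users in $S$. The dithers of user $k$ are uniform vectors $d_{k,S}\in\mathbb F_q^{\ell_S}$ for $S\ni k$, and a sequence $Q_k^n$ drawn i.i.d. from $g_k$. All these draws are independent. They define the coset
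$$
\mathcal L_k=\{(z^n+Q_k^n)/\nu:\ \bar z^n\mathbf G_S=d_{k,S}\text{ for all }S\ni k\},
$$
where $z^n$ ranges over $\mathbb A^n$. The normalized check rates are
$$
\lambda^{(n)}_S=\tfrac{\ell_S}{n}\log q-\mathbb 1\{S=[K]\}\log\nu,\qquad s_k^{(n)}=\sum_{S\ni k}\lambda_S^{(n)}.
$$

The codebooks may be selected by any rule, possibly randomized, that depends on the matrices and dithers. The decoder knows the matrices, dithers and codebooks.

**Definition 1.** A sequence of such random codes is *$\epsilon$-shaped* if, with probability tending to one, each codebook consists of $2^{nR_k}$ distinct points of $\mathcal L_k$ and each transmitted word satisfies
$$
\prod_{i=1}^n\frac{f_k(u_{k,i})}{g_k(Q_{k,i})}\ \ge\ 2^{-n(R_k+s_k^{(n)}+\epsilon)}.\tag{1}
$$

In the usual multicoding construction, $R_k+s_k^{(n)}$ is close to $\mathcal H(U_k)$, and (1) holds for typical codewords.

The *reduced target* is $\mathbf A\bar{\mathbf Z}$, where $\mathbf Z$ collects the transmitted sequences $z_k^n$. It equals $\mathbf A\mathbf U$ in the finite-field setting. Otherwise, given the dithers, it is equivalent to $\mathbf A\mathbf U$ modulo $q/\nu$. A converse for the reduced target therefore also applies to $\mathbf A\mathbf U$.

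## IV. Preliminaries

We assume (F) throughout this section.

### A. Entropy of a subspace

Put $\mathcal H_V=\mathcal H(\mathbf V\mathbf u|Y)$, with $\mathcal H_0=0$. This is the conditional algebraic entropy of [1] for any matrix with row space $V$; see [1, Lemmas 3 and 5]. In the continuous setting, conditioning on $\mathbf u_{T^c}$ gives, for every information set $T$,
$$
\mathcal H_V=h(\mathbf u_T)+\log|\det\mathbf V_T|+I(\mathbf V\mathbf u;\mathbf u_{T^c})-I(\mathbf V\mathbf u;Y).\tag{2}
$$

### B. Sharing patterns

**Definition 2.** A *pattern* is a family $\lambda=(\lambda_S)$ indexed by the nonempty subsets of $[K]$, with $\lambda_S\ge0$ for $S\ne[K]$. The entry $\lambda_{[K]}$ is positive in the discrete settings and is any real number in the continuous setting. Define
$$
s_k=\sum_{S\ni k}\lambda_S,\qquad w(V)=\sum_S\lambda_S\dim(V\cap\mathbb F^S),\qquad \Delta(V)=w(V)-\mathcal H_V.
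$$

**Lemma 1.** *The function $\Delta$ is supermodular:*
$$\Delta(V+V')+\Delta(V\cap V')\ge\Delta(V)+\Delta(V').$$
*It attains its supremum $\Delta^*$, at finitely many subspaces. For some $\gamma>0$, all other subspaces satisfy $\Delta\le\Delta^*-\gamma$. There are a smallest maximizer $V^-_\lambda$ and a largest maximizer $V^+_\lambda$. Moreover, $A\subseteq V_\lambda^-$ if and only if*
$$
\text{some }B\supseteq A\text{ satisfies }\Delta(B)>\Delta(C)\text{ for all }C\subsetneq B.\tag{3}
$$

The proof is in Appendix A.

### C. The simultaneous-decoding region

We recall the region of [1]. A tuple $\mathbf R\geq 0$ belongs to $\mathscr R(\mathbf A)$ if some full row-rank matrix $\mathbf B$ over $\mathbb A$, whose row lattice contains that of $\mathbf A$, has the following property. For every $\mathbb A$-representable matroid $M$ on the row indices of $\mathbf B$, other than the free matroid, there is a basis $S$ of the dual matroid such that
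$$
R(T)<\mathcal H(\mathbf u_T)-\mathcal H_{\operatorname{row}\mathbf B}+\inf_{\mathbf C\text{ representing }M}\mathcal H_{\operatorname{row}(\mathbf C\mathbf B)}\tag{4}
$$
for every information set $T$ of the span of the rows of $\mathbf B$ indexed by $S$.

In the discrete settings we consider only tuples with $R_k<H(U_k)$ for all $k$. Within $\mathscr R(\mathbf A)$ this is automatic for each user with a nonzero column in $\mathbf A$ (Appendix B).

Given $\mathbf R$, put $s_k=\mathcal H(U_k)-R_k$ and label the users so that $s_1\le\dots\le s_K$. The *nested pattern* of $\mathbf R$ has $\lambda_{\{k,\dots,K\}}=s_k-s_{k-1}$, where $s_0=0$, and all other entries zero.

**Lemma 2.** *Let $\lambda$ be the nested pattern of $\mathbf R$. Then $w(V)=\min_Ts(T)$, where $T$ ranges over the information sets of $V$, and*
$$\mathbf R\in\mathscr R(\mathbf A)\iff A\subseteq V_\lambda^-.$$
*If all $R_k>0$ and $A\subseteq V_\lambda^+$, then $\mathbf R$ lies in the closure of $\mathscr R(\mathbf A)$.*

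The proof is in Appendix B. It also shows that right-invertible matrices $\mathbf B$ suffice in (4), which answers a question in [1, Sec. VI-D].

## V. Main Results

### A. Achievable rates

**Definition 3.** The region $\mathscr R^\star(\mathbf A)$ consists of the tuples $\mathbf R\ge0$ for which some pattern satisfies
$$
A\subseteq V_\lambda^-\qquad\text{and}\qquad R_k<\mathcal H(U_k)-\sum_{S\ni k}\lambda_S\quad\text{for all }k.
$$

We have $\mathscr R(\mathbf A)\subseteq\mathscr R^\star(\mathbf A)$. Indeed, take the nested pattern and decrease $\lambda_{[K]}$ slightly. The gap $\gamma$ in Lemma 1 preserves the inclusion $A\subseteq V^-_\lambda$.

**Theorem 1 (General compute–forward).** *In each of the three settings, for every memoryless channel, all measurable modulation mappings and all auxiliaries satisfying (F), every tuple in $\mathscr R^\star(\mathbf A)$ is achievable.*

For the nested region, condition (F) can also be removed in the continuous setting. Put $\rho(0)=0$ and
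$$
\rho(V)=\max_T\bigl\{R(T)+I(\mathbf V\mathbf u;\mathbf u_{T^c})+\log|\det\mathbf V_T|\bigr\}\in[0,\infty],
$$
where $T$ ranges over the information sets of $V$.

**Theorem 2 (Arbitrary densities).** *Let the channel, the measurable modulation mappings and the densities $f_1,\dots,f_K$ be arbitrary. A tuple $\mathbf R\geq0$ is achievable if some rational subspace $B\supseteq A$ satisfies*
$$
\rho(B)<\rho(C)+I(\mathbf B\mathbf u;Y\,|\,\mathbf C\mathbf u)\qquad\text{for all }C\subsetneq B.\tag{5}
$$
*Under (F), these tuples are exactly those of $\mathscr R(\mathbf A)$.*

The proofs are in Appendices D and E. Both theorems allow input costs. For nonnegative cost functions $c_k$ and any $\delta>0$, every codeword can be required to have average cost at most $\mathsf E\,c_k(X_k)+\delta$.

### B. Optimality for random ensembles

**Theorem 3 (Exact threshold).** *Assume (F) and fix a pattern $\lambda$. There is $\eta>0$ such that, for every sufficiently fine discretization, there is $\epsilon>0$ with the following property. Consider any $\epsilon$-shaped sequence with $\max_S|\lambda_S^{(n)}-\lambda_S|\le\eta$ for all large $n$.*

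1. *If $A\subseteq V_\lambda^-$, some decoder recovers the reduced target with probability tending to one.*
2. *If $A\not\subseteq V_\lambda^+$, every decoder fails to recover it with probability tending to one.*

The proof is in Appendix C. Combining the theorem with Lemma 2 gives the following.

**Corollary 1 (Optimality of $\mathscr R(\mathbf A)$).** *Let $\mathbf R$ have positive entries and let $\lambda$ be its nested pattern. For the codes of Theorem 3, the optimal error probability tends to zero if $\mathbf R\in\mathscr R(\mathbf A)$. It tends to one if $\mathbf R$ lies outside the closure of $\mathscr R(\mathbf A)$.*

*Remark 1.* The corollary covers the finite-field ensembles of [6], [7], [9]. There, the users take initial rows of a common random generator matrix and add uniform dithers. On the event of full rank, whose probability tends to one, the linear codes form a uniformly random chain of subspaces with prescribed dimensions. Nested random parity checks give the same distribution. Multicoding with slack $\epsilon'$ selects typical words and has $s_k^{(n)}=H(U_k)-R_k-O(\epsilon')$, so these ensembles are $O(\epsilon')$-shaped.

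## VI. Special Cases

### A. Gaussian channels

Let $Y$ be $\mathbf H\mathbf x$ plus a standard Gaussian vector. Take $U_k\sim\mathcal N(0,\beta_k^2P_k)$ and $X_k=U_k/\beta_k$. Then
$$
\mathcal H_V=\tfrac12\log\det(2\pi e\,\mathbf V\mathbf K\mathbf V^{\mathsf T}),\qquad
\mathbf K=\operatorname{diag}(\beta)\,(\operatorname{diag}(P)^{-1}+\mathbf H^{\mathsf T}\mathbf H)^{-1}\operatorname{diag}(\beta).
$$
Here the discretization may vary with the blocklength.

**Theorem 4 (Random lattices).** *For this model, fix a pattern $\lambda$ and use uniform fractional dithers, so that $g_k=1$ in (1). There are $\eta,\epsilon>0$ for which both conclusions of Theorem 3 hold along every sequence of real $\nu_n$ and primes $q_n$ with*
$$\nu_n\to\infty,\qquad q_n/\nu_n\to\infty,\qquad\log q_n=o(n).$$

The proof is in Appendix F. When $R_k+s_k^{(n)}\to h(U_k)$, condition (1) is a power constraint with a small slack. The theorem therefore covers dithered random Construction-A lattices with spherical shaping, or with Voronoi shaping as in [14].

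**Corollary 2.** *Let $Y=X_1+X_2+N$ with $N\sim\mathcal N(0,1)$ and $P_1=P_2=P\ge3/2$. Let both users take $2^{nR}$ points from independently dithered cosets of one random lattice as in Theorem 4, of covolume $(2\pi eP)^{n/2}2^{-nR+o(n)}$. Suppose that, with probability tending to one, the transmitted words have power at most $P+o(1)$. If*
$$R>\tfrac12\log(\tfrac12+P),$$
*then every decoder of the sum of the codewords fails with probability tending to one.*

*Proof.* Take $\beta_1=\beta_2=1$. The only subspaces containing $A=\langle(1,1)\rangle$ are $A$ and $\mathbb Q^2$, and
$$\Delta(A)=\tfrac12\log(\tfrac12+P)-R,\qquad\Delta(\mathbb Q^2)=\tfrac12\log(1+2P)-2R.$$
Both are below $\Delta(0)=0$, so $A\not\subseteq V^+_\lambda$. ∎

For these ensembles, maximum-likelihood decoding thus cannot improve on the rate of [3], [4].

*Remark 2.* In the continuous setting, $\mathscr R^\star(\mathbf A)$ contains the interior of the multiple-access region. Take $\lambda_{[K]}=-c$ and $\lambda_{\{k\}}=s_k+c$ with $c$ large. Since $\mathcal H_V$ is bounded below by (2), only coordinate subspaces can maximize $\Delta$. Comparing these with $\mathbb Q^K$ gives the usual multiple-access inequalities. This fills the triangular gap in $\mathscr R(\mathbf I)$ described in [1, Sec. VI-A].

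### B. A strict gain over all auxiliaries

Let $K=6$, let the inputs lie in $\{0,1\}$, and put
$$
\mathbf A=\begin{bmatrix}1&0&1&0&0&0\\0&1&1&0&0&0\\0&0&0&1&1&0\\0&0&1&0&1&1\end{bmatrix},\qquad
\begin{aligned}\mathbf d_1&=(1,0,0,1,0,0)^{\mathsf T},\\ \mathbf d_2&=(0,1,0,0,0,0)^{\mathsf T}.\end{aligned}
$$
The channel outputs $\mathbf A\mathbf x$, computed in $\mathbb A$, with two exceptions. The inputs $\mathbf 0$ and $\mathbf d_1$ produce a symbol $*_1$ with probability $64\theta$. The inputs $\mathbf 0$ and $\mathbf d_2$ produce a symbol $*_2$ with probability $32\theta$. Define
$$
D(\mathbf R)=4\sum_{k=1}^3(1-R_k)+3\sum_{k=4}^5(1-R_k)+11(1-R_6).
$$

**Theorem 5.** *For all sufficiently small $\theta>0$, the following hold.*

1. *With auxiliaries uniform on $\{0,1\}$, the closure of $\mathscr R^\star(\mathbf A)$ contains $(1-\theta,\dots,1-\theta,1)$. At this point $D=18\theta$.*
2. *In each of the three settings, for all auxiliaries satisfying (F) and all modulation mappings, $D\ge19\theta$ throughout $\mathscr R(\mathbf A)$.*

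The proof is in Appendix G. Since $D$ is affine, time sharing among the regions of [1, Thms. 1–3] cannot reach the new point. In particular, their closed convex hull is not the compute–forward capacity region in general.

## VII. Conclusion

The maximizers of $\Delta$ determine which linear combinations can be recovered from random linear or lattice codes. This gives achievability for arbitrary memoryless channels, optimality of $\mathscr R(\mathbf A)$ for nested ensembles, and a larger region from non-nested checks.

Our converses concern random ensembles, and the capacity region over all codes remains open. Theorem 5 compares single-letter regions under ordinary time sharing. It makes no claim about multi-letter or coded-time-sharing extensions of [1].

## Appendix A: Discretization and Proof of Lemma 1

For a subspace $W\subseteq\mathbb F_q^K$, put
$$
\bar{\mathcal H}_W=H(\mathbf W\bar{\mathbf z}|Y,\mathbf Q)-\dim W\log\nu,\qquad\bar\Delta(W)=w(W)-\bar{\mathcal H}_W,
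$$
with $w$ computed over $\mathbb F_q$. In the finite-field setting, $\bar\Delta=\Delta$.

Let $\mathscr V_m$ be the finite family of rational subspaces whose kernel is spanned by integer vectors of sup-norm at most $m$. Every rational subspace lies in some $\mathscr V_m$. Call $W$ *$m$-generic* if it is not the reduction of a member of $\mathscr V_m$. For $q>K!\,m^K$, reduction preserves the rank of every set of integer vectors of sup-norm at most $m$.

**Lemma 3.** *Let $1\le\nu\le q$ be real, let $q>K!\,m^K$, and let $W$ be $m$-generic of dimension $d$. The number $N_W$ of $z\in\mathbb Z^K$ with $\|z\|_\infty\le\nu$ and $\mathbf W\bar z=0$ satisfies*
$$N_W\le6^KK!\,\nu^{K-d}\max\{1/m,\,1/\nu,\,\nu/q\}.$$

*Proof.* The lattice $\{z:\mathbf W\bar z=0\}$ has determinant $q^d$. Its successive minima in the sup-norm satisfy $1\le\mu_1\le\dots\le\mu_K\le q$. Expanding the determinant of $K$ independent lattice vectors gives $\prod_i\mu_i\ge q^d/K!$.

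Henk's bound [16, Thm. 1.5] states that $N_W<2^{K-1}\prod_i\lfloor2\nu/\mu_i+1\rfloor$. If exactly $j$ minima are at most $\nu$, it follows that
$$N_W\le6^K\nu^j/(\mu_1\cdots\mu_j).$$
Put $r=K-d$. Then $r\ge1$, since $\mathbb F_q^K$ is not generic. There are three cases.

- If $j<r$, then $N_W\le6^K\nu^{r-1}$.
- If $j>r$, then $\mu_1\cdots\mu_j\ge q^{j-r}/K!$, so $N_W\le6^KK!\,\nu^r(\nu/q)$.
- If $j=r$, then $\mu_r>m$. Otherwise, $r$ independent vectors of norm at most $m$ would reduce to a basis of $\ker\mathbf W$, and $W$ would not be generic. Hence $N_W\le6^K\nu^r/m$. ∎

We control wrap-around with the variables
$$J_k=\lfloor U_k\rfloor\,\mathbb 1\{|\lfloor U_k\rfloor|>\tau\},\qquad\mathbf J=(J_k)_k,$$
where $\tau$ is a positive integer. By (F), $H(\mathbf J)\to0$ as $\tau\to\infty$. Given $\mathbf J$, two possible values of $\mathbf z$ differ by less than $(2\tau+1)\nu$ in each coordinate.

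**Lemma 4.** *In the integer and continuous settings, $\Delta^*=\sup\Delta$ is finite and the following hold.*

*(a) For every rational $V$, $\bar\Delta(\bar V)\to\Delta(V)$ as the discretization becomes fine.*

*(b) There are $m$ and $\gamma>0$ such that $\Delta(V)\le\Delta^*-\gamma$ for all $V\notin\mathscr V_m$. For all sufficiently fine discretizations, also $\bar\Delta(W)\le\Delta^*-\gamma$ for all $m$-generic $W$.*

*Proof.* The function $w$ is bounded. The entropies $\mathcal H_V$ are bounded below, by nonnegativity or by (2). Thus $0\le\Delta^*<\infty$.

*Part (a).* We have $\dim(V\cap\mathbb F^S)=\dim V-\operatorname{rank}\mathbf V_{S^c}$, so $w(\bar V)=w(V)$ for large $q$. For fixed $\tau$ and large $q/\nu$, the pair $(\mathbf V\bar{\mathbf z},\mathbf J)$ determines $\mathbf V\mathbf z$. Reduction therefore loses at most $H(\mathbf J)$ bits, which is arbitrarily small. This settles the integer setting.

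In the continuous setting it remains to show, with $d=\dim V$, that
$$H(\mathbf V\mathbf z|Y,\mathbf Q)-d\log\nu\to\mathcal H_V.\tag{6}$$
We use Rényi's theorem ([15]; see [1, Lemma 7]). For $\mathbf a\in\mathbb R^d$ with finite $h(\mathbf a)$ and $H(\lfloor\mathbf a\rfloor)$, the quantity $H(\lfloor\nu\mathbf a\rfloor)-d\log\nu$ lies between these two numbers and tends to $h(\mathbf a)$. By dominated convergence, the conditional version holds whenever the conditional differential entropy is finite.

Complete $\mathbf V$ to a unimodular matrix by rows $\mathbf V'$, and put $\mathbf a=\mathbf V\mathbf u$ and $\mathbf b=\mathbf V'\mathbf u$. Their integer parts have finite entropy. Hence $h(\mathbf a|Y)$ and $h(\mathbf b|\mathbf a,Y)$ are bounded above. Both are finite, because their sum is $h(\mathbf u|Y)$.

Given $\mathbf Q$, the vectors $\mathbf V\mathbf z$ and $\lfloor\nu\mathbf a\rfloor$ determine each other, as do $\mathbf V'\mathbf z$ and $\lfloor\nu\mathbf b\rfloor$. Also, $(\mathbf V\mathbf z,\mathbf Q)$ determines $\mathbf a$. Therefore
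$$
H(\mathbf z|Y,\mathbf Q)-H(\lfloor\nu\mathbf b\rfloor|\mathbf a,Y)\le H(\mathbf V\mathbf z|Y,\mathbf Q)\le H(\lfloor\nu\mathbf a\rfloor|Y).
$$
Since $\mathbf Q$ lies in the unit cube,
$$
H(\mathbf z|Y,\mathbf Q)=h(\nu\mathbf u|Y)-h(\mathbf Q|Y)\ge h(\mathbf u|Y)+K\log\nu.\tag{7}
$$
Rényi's theorem now gives (6).

*Part (b), integer setting.* Put $\gamma=\lambda_{[K]}/2$, choose $\tau$ with $H(\mathbf J)\le\gamma$, and let $m=2\tau$. Given a generic $W$, let $V_0\in\mathscr V_m$ be the annihilator of the integer vectors $z$ with $\|z\|_\infty\le m$ and $\mathbf W\bar z=0$.

For large $q$, we have $W\subsetneq\bar V_0$, so $w(W)\le w(V_0)-2\gamma$. The pair $(\mathbf W\bar{\mathbf z},\mathbf J)$ determines $\mathbf V_0\mathbf z$, so $\bar{\mathcal H}_W\ge\mathcal H_{V_0}-\gamma$. Hence $\bar\Delta(W)\le\Delta(V_0)-\gamma$. The same argument without reduction treats $V\notin\mathscr V_m$.

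*Part (b), continuous setting.* A subspace is determined by the maximal minors of its basis matrix. By (2), only finitely many $V$ therefore have $\Delta(V)>-1$, and they lie in $\mathscr V_m$ for large $m$.

Next, $H(\mathbf z|\mathbf W\bar{\mathbf z})\le H(\lfloor\mathbf u\rfloor)+\log N_W$. With (7), this gives
$$
\bar{\mathcal H}_W\ge h(\mathbf u|Y)-H(\lfloor\mathbf u\rfloor)-\log\bigl(N_W\,\nu^{\dim W-K}\bigr).
$$
By Lemma 3, the right side is arbitrarily large for all generic $W$ once $m$ is large and the discretization is fine. Then $\bar\Delta(W)\le-1$, and we may take $\gamma=1$. ∎

*Proof of Lemma 1.* The function $\dim(V\cap\mathbb F^S)$ is supermodular, and it is modular for $S=[K]$. The discrete entropy $H(\mathbf V\mathbf z|Y,\mathbf Q)$ is submodular in $V$. By (6), $\mathcal H_V$ is then submodular in the continuous setting as well. Hence $\Delta$ is supermodular.

Attainment, finiteness of the set of maximizers, and the gap follow from Lemma 4(b), after decreasing $\gamma$. They are immediate over a finite field. Supermodularity makes the maximizers closed under sums and intersections, which gives $V^\pm_\lambda$.

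If $A\subseteq V^-_\lambda$, then $B=V^-_\lambda$ satisfies (3). Conversely, supermodularity gives $\Delta(B\cap V^-_\lambda)\ge\Delta(B)$ for every $B$. So (3) forces $B\subseteq V^-_\lambda$. ∎

## Appendix B: Proof of Lemma 2

In a row echelon basis of $V$, the number of pivots in columns $k,\dots,K$ equals $\dim(V\cap\mathbb F^{\{k,\dots,K\}})$. Thus $w(V)$ is the sum of $s_k$ over the pivot columns. These columns are the ones chosen by the greedy algorithm, so they form an information set of minimum weight.

Write $B=\operatorname{row}\mathbf B$, and let $B_S$ be the span of the rows indexed by $S$. Requiring (4) for all $T$ is equivalent to
$$\mathcal H_B-\inf_{\mathbf C}\mathcal H_{\operatorname{row}(\mathbf C\mathbf B)}<w(B_S).\tag{8}$$

*Necessity.* Let $\mathbf R\in\mathscr R(\mathbf A)$. Write a given $C\subsetneq B$ as $\operatorname{row}(\mathbf C\mathbf B)$, and let $M$ be the column matroid of $\mathbf C$. For the set $S$ provided by (4), we have $B=C\oplus B_S$. Supermodularity gives $w(B_S)\le w(B)-w(C)$, so (8) yields $\Delta(B)>\Delta(C)$. This is (3).

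This argument does not use the signs of the $s_k$. Suppose that column $k$ of $\mathbf A$ is nonzero, and let $C=\{b\in B:b_k=0\}$. Adding $k$ to an information set of $C$ gives one of $B$, so
$$w(B)-w(C)\le s_k.\tag{9}$$
In the discrete settings it follows that $s_k>\mathcal H_B-\mathcal H_C\ge0$, as claimed in Section IV-C.

*Sufficiency.* Let $A\subseteq B=V^-_\lambda$. Choose a basis $\mathbf B$ of $B\cap\mathbb A^K$ in row echelon form, with pivot columns $k_1<k_2<\cdots$. Over $\mathbb Z$, the Hermite normal form provides such a basis.

Given $M$, all its representations $\mathbf C$ have the same pivot set $P$, namely the lexicographically first basis of $M$. The pivots of $C=\operatorname{row}(\mathbf C\mathbf B)$ are the $k_j$ with $j\in P$. Taking $S=P^c$ therefore gives $w(B_S)=w(B)-w(C)$. By Lemma 1,
$$\mathcal H_B-\mathcal H_C\le w(B_S)-\gamma$$
for every such $C$. This proves (8).

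*Closure.* Decreasing all rates by a small $t>0$ adds $t\dim V$ to $\Delta(V)$. The original $V^+_\lambda$ then strictly beats its proper subspaces, so (3) holds at the decreased rates. ∎

## Appendix C: Proof of Theorem 3

We first study an *i.i.d. model*. Draw $(\mathbf u_i,Y_i)$, $i\le n$, independently from $P_{\mathbf u,Y}$, and independently of the matrices. The receiver observes $\Xi=(Y^n,\mathbf Q^n)$, the matrices, and the syndrome
$$\sigma(\bar{\mathbf Z})=(\bar z_k^n\mathbf G_S)_{S,\,k\in S}.$$

Let $\tilde{\mathbf Z}$ be a sample from the posterior of $\bar{\mathbf Z}$ given these observations. Define the *agreement space*
$$\mathcal W=\{a\in\mathbb F_q^K:a\tilde{\mathbf Z}=a\bar{\mathbf Z}\}.$$
Put
$$
\omega(W)=\sum_S\ell_S\dim(W\cap\mathbb F_q^S)\log q,\qquad\phi(W)=\omega(W)+\log p(\mathbf W\bar{\mathbf Z}\,|\,\Xi).
$$

**Lemma 5.** *For all subspaces $W,W'$ and all $t>0$,*
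$$\mathsf P\{\mathcal W=W\}\le\mathsf P\{\phi(W')-\phi(W)<3t\}+3\cdot2^{-t}.$$

*Proof.* Put $\omega_0=\omega(\mathbb F_q^K)$. Given $\bar{\mathbf Z}$, $\Xi$ and the matrices, the probability of $\mathcal W=W$ is a ratio $F_W/F$. Here $F$ is the $p(\cdot|\Xi)$-mass of the candidates with the observed syndrome, and $F_W$ is the mass of those among them with agreement space $W$.

For a candidate with agreement space $W$, the rows of its difference from $\bar{\mathbf Z}$ indexed by $S$ have rank $|S|-\dim(W\cap\mathbb F_q^S)$. Over the random matrices, it therefore has the observed syndrome with probability $2^{\omega(W)-\omega_0}$. All such candidates together have mass at most $p(\mathbf W\bar{\mathbf Z}|\Xi)$. By Markov's inequality,
$$F_W\le2^{\phi(W)-\omega_0+t}$$
except with probability $2^{-t}$.

Given the matrices and $\mathbf W'\bar{\mathbf Z}$, the vector $a\bar{\mathbf Z}\mathbf G_S$ is known for each $a\in W'\cap\mathbb F_q^S$. So the syndrome has at most $2^{\omega_0-\omega(W')}$ possible values. Condition also on $\Xi$. The values of conditional probability below $2^{\omega(W')-\omega_0-t}$ have total probability at most $2^{-t}$. Hence
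$$F\ge2^{\phi(W')-\omega_0-t}$$
except with probability $2^{-t}$.

When both bounds hold and $\phi(W')-\phi(W)\ge3t$, the ratio $F_W/F$ is at most $2^{-t}$. ∎

To transfer this to codes, let $\Omega$ be the private randomness of the selection rule, and adjoin it independently to the i.i.d. model. Given $\Omega$ and the matrices, the codebooks are functions of the dithers. Every decoder for the code is thus also a decoder in the i.i.d. model, with the syndrome in place of $(d_{k,S})$.

**Lemma 6.** *For an $\epsilon$-shaped sequence and any decoder, let $\mathcal E$ be either the event of correct decoding or the event of an error. Then*
$$\mathsf P_{\rm code}(\mathcal E)\le2^{nK\epsilon}\,\mathsf P_{\rm iid}(\mathcal E)+o(1).$$

*Proof.* Condition on $\Omega$ and the matrices, and restrict to the event in Definition 1. A given tuple $(z_k^n)_k$ can be sent only if the dithers $d_{k,S}$ equal its syndrome. This has probability $\prod_k\nu^{-n}2^{-ns_k^{(n)}}$. The tuple is then sent with probability at most $\prod_k2^{-nR_k}$.

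By (1), the restricted joint density of $(z_k^n,Q_k^n)_k$ is therefore at most
$$
\prod_k\Bigl(\nu^{-n}2^{-n(R_k+s_k^{(n)})}\prod_ig_k(Q_{k,i})\Bigr)\le2^{nK\epsilon}\prod_{k,i}\nu^{-1}f_k(u_{k,i}).
$$
The last product is the density in the i.i.d. model. Given these variables, the channel and the decoder act identically in both models. ∎

*Proof of Theorem 3.* Take $\gamma$ valid in both Lemma 1 and Lemma 4, and put $\eta=\gamma/(8K2^K)$. Replacing $\lambda$ by $\lambda^{(n)}$ changes $w$ by at most $\gamma/8$. Hence
$$\bigl|\tfrac1n\mathsf E\,\phi(W)-\bar\Delta(W)\bigr|\le\gamma/8.$$
Let $W'$ be the reduction of a maximizer. By Lemma 4, for a sufficiently fine discretization, every $W$ that is not the reduction of a maximizer satisfies
$$\mathsf E[\phi(W')-\phi(W)]\ge n\gamma/2.$$

The random part of $\phi(W)$ is a sum of i.i.d. copies of $-\imath$, where $\imath=-\log p(\mathbf W\bar{\mathbf z}|Y,\mathbf Q)$. Since $\imath\ge0$ and $\mathsf E\,2^{\imath}\le q^K$, Chernoff's bound applies to both tails. Use Lemma 5 with $t=n\gamma/12$ and sum over the finitely many $W$. For some $c>0$ independent of the code and all large $n$,
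$$\mathsf P\{\mathcal W\text{ is not the reduction of a maximizer}\}\le2^{-cn}.\tag{10}$$

If $A\subseteq V^-_\lambda$, the reduction of every maximizer contains the rows of $\bar{\mathbf A}$. The decoder that outputs $\mathbf A\tilde{\mathbf Z}$ then errs with probability at most $2^{-cn}$ in the i.i.d. model.

If $A\not\subseteq V^+_\lambda$, no such reduction contains all these rows once the discretization is fine. Let $\pi$ be the posterior of the reduced target. In the i.i.d. model, any decoder satisfies
$$
\mathsf P\{\text{correct}\}^2\le\bigl(\mathsf E\max_v\pi(v)\bigr)^2\le\mathsf E\sum_v\pi(v)^2=\mathsf P\{\mathbf A\tilde{\mathbf Z}=\mathbf A\bar{\mathbf Z}\}\le2^{-cn}.
$$
Lemma 6 with $\epsilon<c/(2K)$ proves both statements. ∎

## Appendix D: Proof of Theorem 1

*Step 1: Parameters.* Let $\lambda$ be as in Definition 3, and choose $\delta>0$ with $R_k+4\delta<\mathcal H(U_k)-s_k$ for all $k$. Choose $\tau$ with $H(\mathbf J)\le\delta$. Take a discretization fine enough for Theorem 3, with
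$$q>(2\tau+1)\,\nu\sum_{i,k}|A_{ik}|.\tag{11}$$
In the finite-field setting, put $\mathbf J=0$ and omit (11).

Take $\epsilon\le\delta$ as in Theorem 3, and choose the $\ell_S$ so that $\lambda^{(n)}\to\lambda$. Put $H_k=H(Z_k|Q_k)$ and $r_k=s_k+\log\nu$. As in (7), $H_k\ge\mathcal H(U_k)+\log\nu$. Since $(\bar Z_k,J_k)$ determines $Z_k$, we obtain
$$H_k-r_k>R_k+4\delta,\qquad H(\bar Z_k|Q_k)\ge H_k-\delta.$$

*Step 2: Codebooks.* Given $Q_k^n$, let $\mathcal T_k$ consist of the sequences $z^n$ for which each of
$$-\tfrac1n\log p(z^n|Q_k^n),\qquad-\tfrac1n\log p(\bar z^n|Q_k^n),\qquad-\tfrac1n\log p(J_k^n)$$
is within $\epsilon/4$ of its single-letter mean. Impose the same requirement on the average cost, if there is one. With probability tending to one, $\mathcal T_k$ has conditional mass at least $1/2$.

Let $F$ be the conditional mass of the points of $\mathcal T_k$ that satisfy the checks of user $k$. Each point satisfies them with probability $\kappa=2^{-nr_k+o(n)}$. These events are pairwise independent for distinct residues $\bar z^n$. Hence
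$$\mathsf EF\ge\kappa/2,\qquad\operatorname{Var}F\le\kappa\,2^{-n(H_k-\delta-\epsilon/4)}=o(\kappa^2).$$
By Chebyshev's inequality, $F\ge\kappa/4$ with probability tending to one.

Each point of $\mathcal T_k$ has mass at most $2^{-n(H_k-\epsilon/4)}$. We can therefore select $2^{nR_k'}$ of them in the coset, where $R_k'=H_k-r_k-\epsilon/2$. The left side of (1) equals $\nu^np(z^n|Q_k^n)$, so this code is $\epsilon$-shaped. By Theorem 3, some sequence of realizations recovers the reduced target with vanishing error probability.

*Step 3: Removing the reduction.* Split codebook $k$ according to $J_k^n$, which gives at most $2^{2n\delta}$ classes. Cut each class into blocks of $2^{nR_k}$ words and discard the remainders. Since $R_k'>R_k+3\delta$, the discarded fraction vanishes.

By averaging, some choice of one block per user has vanishing error probability. Within these blocks, every $J_k^n$ is fixed. By (11), two possible values of $\mathbf A\mathbf Z$ then differ by less than $q$ in each entry. The reduced target thus determines $\mathbf A\mathbf Z$, and with the dithers it determines $\mathbf A\mathbf U$. ∎

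## Appendix E: Proof of Theorem 2

Under (F), identity (2) and Lemma 2 give, for the nested pattern,
$$\Delta(V)=I(\mathbf V\mathbf u;Y)-\rho(V).$$
Thus (5) is equivalent to (3). Lemma 2 and Theorem 1 prove the theorem in this case.

In general, (5) implies $\rho(B)<\infty$. Let $\mathscr C$ be the finite family of subspaces $C\subsetneq B$ that are zero or satisfy $\max_T\log|\det\mathbf C_T|\le\rho(B)+1$. We use two standard facts [18]. Conditional mutual information is the limit of its values under increasingly fine finite quantizations of $Y$. Mutual information is lower semicontinuous in total variation.

By the first fact, we may replace $Y$ by a finite-valued function of it while preserving (5) for all $C\in\mathscr C$. Then
$$I(\mathbf B\mathbf u;Y|\mathbf C\mathbf u)=I(\mathbf B\mathbf u;Y)-I(\mathbf C\mathbf u;Y),$$
and both terms are finite.

Now condition on the product event
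$$E_m=\{|U_k|\le m\text{ and }f_k(U_k)\le m\text{ for all }k\},$$
whose probability tends to one. The auxiliaries remain independent and have bounded densities of bounded support, so (F) holds.

For any two random variables $\xi,\zeta$,
$$\mathsf P(E_m)\,I(\xi;\zeta|E_m)\le I(\xi;\zeta)+H(\mathbb 1_{E_m}).$$
Together with lower semicontinuity, this gives $I(\xi;\zeta|E_m)\to I(\xi;\zeta)$ in $[0,\infty]$.

For large $m$, the conditioned model therefore satisfies (5) on $\mathscr C$, and its function $\rho_m$ has $\rho_m(B)<\rho(B)+1$. For $C\notin\mathscr C$, the determinant term alone gives $\rho_m(C)>\rho(B)+1$. So the conditioned model satisfies (5) for every $C$, and the first paragraph applies. Conditioning increases mean costs by a factor of at most $1/\mathsf P(E_m)$. ∎

## Appendix F: Proof of Theorem 4

Lemmas 5 and 6 hold for real $\nu$ and any dither density. There are $2^{o(n)}$ subspaces of $\mathbb F_{q_n}^K$. It therefore suffices to prove the bounds leading to (10) with an exponent independent of $W$ and $n$.

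Let $\varphi$ be the $\mathcal N(0,\mathbf K)$ density. Given $(Y,\mathbf Q)$, the pmf of $\mathbf z$ is
$$(1+o(1))\,\nu^{-K}\varphi\bigl((z+\mathbf Q)/\nu-\mathsf E[\mathbf u|Y]\bigr).$$
The error is uniform, because Riemann sums of a Gaussian density converge uniformly in the shift.

*Generic subspaces.* Sum this pmf over a coset of $\{z:\mathbf W\bar z=0\}$, one unit cube of the argument of $\varphi$ at a time. This gives
$$p(\mathbf W\bar{\mathbf z}|Y,\mathbf Q)\le c_0\,\nu^{-K}N_W,$$
where $c_0$ depends only on $\mathbf K$. By Lemma 3, we can fix $m$ so that, for all large $n$, every $m$-generic $W$ satisfies $\phi(W)\le n(\Delta^*-\gamma)$ surely. We also take $m$ large enough that $\mathscr V_m$ contains all maximizers.

*The remaining subspaces.* Let $V\in\mathscr V_m$ have dimension $d$, and let $\varphi_V$ be the density of $\mathbf e=\mathbf V(\mathbf u-\mathsf E[\mathbf u|Y])$. Complete $\mathbf V$ to a unimodular matrix and sum over the added coordinates. Uniformly,
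$$
\nu^d\,p(\mathbf V\bar{\mathbf z}|Y,\mathbf Q)=(1+o(1))\sum_{j\in\mathbb Z^d}\varphi_V(\mathbf e+jq/\nu).
$$
The sum lies between $\varphi_V(\mathbf e)$ and a constant, and converges pointwise to $\varphi_V(\mathbf e)$. By dominated convergence, its moments of every order in $(-1,1)$ converge to those of $\varphi_V(\mathbf e)$.

Since $\mathsf E[-\log\varphi_V(\mathbf e)]=\mathcal H_V$, Chernoff's bound gives a fixed $c_1>0$ with
$$\mathsf P\bigl\{|\tfrac1n\phi(\bar V)-\Delta(V)|>\gamma/4\bigr\}\le2^{-c_1n}$$
for all $V\in\mathscr V_m$ and all large $n$. Here $\eta$ is as in Appendix C.

Lemma 5 with $t=n\gamma/12$ now gives (10), and the rest of Appendix C applies unchanged. ∎

## Appendix G: Proof of Theorem 5

Let $a_1,\dots,a_4$ be the rows of $\mathbf A$. For $C\subseteq A$, put
$$\psi(C)=2\theta\,\mathbb 1\{\mathbf C\mathbf d_1\ne0\}+\theta\,\mathbb 1\{\mathbf C\mathbf d_2\ne0\}.$$

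### A. Achievability

For uniform $U_k=X_k$, we have $\mathcal H_C=\psi(C)$. Take $\lambda_{\{1,2,3\}}=\lambda_{\{4,5\}}=\theta$ and $\lambda_{[6]}=\delta>0$. For $C\subseteq A$,
$$w(C)=\theta\dim(C\cap\langle a_1,a_2\rangle)+\theta\dim(C\cap\langle a_3\rangle)+\delta\dim C.$$
The first two terms sum to at most $3\theta$. Their sum is at most $2\theta$ if $\mathbf C\mathbf d_2=0$, at most $\theta$ if $\mathbf C\mathbf d_1=0$, and zero if both hold.

Thus $\Delta(C)\le\delta\dim C$, with equality for $C=A$. So (3) holds with $B=A$, and letting $\delta\to0$ proves part 1.

### B. The bound for nested codes

Let $\mathbf R\in\mathscr R(\mathbf A)$, and suppose that $D(\mathbf R)<19\theta$. All asymptotic estimates below are for $\theta\to0$ and are uniform over auxiliaries and mappings.

The tuple $\mathbf R$ is achievable, and given the other messages the target determines message $k$. Since the inputs are binary, Fano's inequality gives $R_k\le1$. Hence $1-R_k=O(\theta)$ for every $k$. Use the nested pattern, and let $B$ satisfy (3).

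The kernel of $\mathbf A$ is spanned by
$$\mathbf n_1=(1,1,-1,0,0,1)^{\mathsf T},\qquad\mathbf n_2=(0,0,0,1,-1,1)^{\mathsf T}.$$
Each is a difference of two binary inputs.

*Step 1: The inputs are nearly uniform.* For each information set $T$ of $B$, the inequality $\Delta(B)>0$ gives $\mathcal H_B<s(T)$. On the other hand,
$$\mathcal H_B\ge I(\mathbf B\mathbf u;\mathbf x|Y)+I(\mathbf B\mathbf u;\mathbf u_{T^c}|\mathbf x)+\mathcal H(\mathbf u_T|\mathbf x).$$
Since $s_k=\mathcal H(U_k|X_k)+H(X_k)-R_k$, we get
$$
I(\mathbf B\mathbf u;\mathbf x|Y)+I(\mathbf B\mathbf u;\mathbf u_{T^c}|\mathbf x)+\sum_{k\in T}(1-H(X_k))=O(\theta).\tag{12}
$$
Every $k$ lies in some information set, so the law of $\mathbf x$ tends to the uniform law.

Every $k$ also lies in the support of $\mathbf n_1$ or $\mathbf n_2$, so $H(X_k|Y)$ is bounded away from zero. By (12), $B$ contains no coordinate unit vector.

*Step 2: The auxiliaries are nearly functions of the inputs.* Fix $k$. By Step 1, some vector $\mathbf v$ of minimal support in $\ker\mathbf B$ has $v_k\ne0$. No column of $\mathbf B$ vanishes, so $v_j\ne0$ for some $j\ne k$. Extend $\operatorname{supp}\mathbf v\setminus\{k\}$ to an information set $T$. Replacing $j$ by $k$ gives another information set.

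The variable $E=v_kU_j-v_jU_k$ is determined by $\mathbf B\mathbf u$ and the $U_l$ with $l\notin T\cup\{k\}$. The auxiliaries are independent given $\mathbf x$, so applying (12) to both information sets yields
$$I(E;U_k|\mathbf x)+I(E;U_j|\mathbf x)=O(\theta).\tag{13}$$
In the continuous setting, the entropy power inequality makes the left side at least one bit. This is a contradiction, so only the discrete settings remain.

For independent $\xi,\zeta$ in an abelian group, let
$$d(\xi,\zeta)=H(\xi-\zeta)-\tfrac12H(\xi)-\tfrac12H(\zeta).$$
This is at least $\frac12|H(\xi)-H(\zeta)|$. Green, Manners and Tao [17, Prop. 1.3] prove the following for finitely supported variables. If $d(\xi,\zeta)$ is below an absolute constant, both variables are within distance $12\,d(\xi,\zeta)$ of the uniform law on one finite subgroup $G$. Both entropies are then within $24\,d(\xi,\zeta)$ of $\log|G|$. In $\mathbb Z$ the subgroup is trivial, and truncation extends this entropy bound to variables of finite entropy.

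By (13), the conditional laws of $v_kU_j$ and $v_jU_k$ are at distance $O(\theta)$ for each value of $(X_j,X_k)$. In the integer setting it follows that
$$e_k:=H(U_k|X_k)=O(\theta).$$
The same holds over $\mathbb F_q$. Indeed, one value of $X_j$ has at most $q/2$ preimages, and using this value rules out $G=\mathbb F_q$.

Let $\chi_k(x)$ be a most likely value of $U_k$ given $X_k=x$, and put $N_k=U_k-\chi_k(X_k)$. Let
$$p=\max_{k,x}\mathsf P\{N_k\ne0\,|\,X_k=x\}.$$
Both $-\log(1-p)$ and the binary entropy of $p$ are $O(\theta)$. Hence $p=o(\theta)$.

*Step 3: The auxiliaries are aligned.* Put $\alpha_k=\chi_k(1)-\chi_k(0)$, which is nonzero. Suppose that $\mathbf B\operatorname{diag}(\alpha)\mathbf n_i\ne0$. Then $\mathbf B\mathbf u$ distinguishes, with probability $1-o(1)$, two inputs that have the same value of $\mathbf A\mathbf x$. This contradicts (12).

Both vectors $\operatorname{diag}(\alpha)\mathbf n_i$ therefore lie in $\ker\mathbf B$, so $B=A$. A vector in $\ker\mathbf A$ with the support of $\mathbf n_i$ is a multiple of $\mathbf n_i$. The two supports overlap and cover $[6]$, so all $\alpha_k$ are equal. Thus $\mathbf u=\text{const}+\alpha_1\mathbf x+\mathbf N$.

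*Step 4: Entropy estimates.* Let $\operatorname{supp}C$ be the set of nonzero columns of $\mathbf C$. We claim that, for $C\subseteq A$,
$$
\mathcal H_C\le\psi(C)+e(\operatorname{supp}C)+o(\theta),\qquad\mathcal H_A\ge3\theta+e([6])-o(\theta).\tag{14}
$$

For the first bound, $\mathcal H_C\le H(\mathbf C\mathbf x|Y)+\sum_{k\in\operatorname{supp}C}H(N_k)$, and $H(\mathbf C\mathbf x|Y)\le\psi(C)+o(\theta)$. Each conditional pmf of $N_k$ is at most three times its marginal pmf, and is within total variation $p$ of it. Bounding relative entropy by $\chi^2$-divergence gives $I(N_k;X_k)=O(p)$. Thus $H(N_k)=e_k+o(\theta)$.

For the second bound, write
$$\mathcal H_A=I(\mathbf A\mathbf u;\mathbf x|Y)+e([6])-H(\mathbf N|\mathbf A\mathbf N,\mathbf x).$$
The outputs $*_1$ and $*_2$ contribute $3\theta-o(\theta)$ to the first term.

To bound the last term, let $F$ indicate that at least two entries of $\mathbf N$ are nonzero. Given $\mathbf x$, the variable $FN_k$ takes each nonzero value $v$ with probability $\pi_k\mathsf P\{N_k=v|\mathbf x\}$, where $\pi_k\le5p$. Hence
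$$H(FN_k|\mathbf x)\le5p\,e_k+O(p)=o(\theta).$$
The pair $(F\mathbf N,\mathbf A\mathbf N)$ determines $\mathbf N$ unless exactly one entry is nonzero. That event has probability at most $6p$ and leaves at most six possibilities. So the last term is $o(\theta)$, and (14) follows.

*Step 5: Five rate constraints.* Let $A'=\langle a_1,a_2,a_3\rangle$, the subspace of $A$ with sixth coordinate zero. By (9), $w(A)\le w(A')+s_6$. Also, $s_k-e_k\le1-R_k$ for all $k$. Combining these facts with $\Delta(A)>\Delta(C)$ and (14) gives, for all $C\subseteq A'$,
$$
w(A')-w(C)\ge3\theta-\psi(C)+e([5]\setminus\operatorname{supp}C)-\xi,\tag{15}
$$
where $0\le\xi=1-R_6+o(\theta)$.

Put
$$\mu=\max(s_1,s_2,s_3),\qquad\sigma=s_1+s_2+s_3-\mu,\qquad t=\min(s_4,s_5),$$
so that $w(A')=\sigma+t$. Put also $\sigma'=\sigma-e_1-e_2-e_3$ and $t'=t-e_4-e_5$. Applying (15) to five subspaces gives:

| $C$ | $\psi(C)$ | $w(A')-w(C)$ | Consequence |
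|---|---|---|---|
| $0$ | $0$ | $\sigma+t$ | $\sigma'+t'\ge3\theta-\xi$ |
| $\langle a_1,a_2\rangle$ | $3\theta$ | $t$ | $t'\ge-\xi$ |
| $\langle a_3\rangle$ | $2\theta$ | $\sigma$ | $\sigma'\ge\theta-\xi$ |
| $\langle a_1,a_3\rangle$ | $2\theta$ | $\le\mu$ | $\mu\ge\theta-\xi$ |
| $\langle a_1-a_3,a_2\rangle$ | $\theta$ | $\le\max(\mu,t)$ | $\max(\mu,t)\ge2\theta-\xi$ |

In the fourth row, $w(C)=\min(s_1,s_3)+t$. In the fifth, no information set contains both $4$ and $5$, so $w(C)$ is at least the sum of the two smallest of $s_1,s_2,s_3,t$.

The first five users contribute at least $\Sigma=4(\sigma'+\mu)+3(t'+t)$ to $D(\mathbf R)$. If $\mu\ge2\theta-\xi$, then $t\ge t'$ gives
$$\Sigma\ge4(\sigma'+t')+2t'+4\mu\ge20\theta-10\xi.$$
Otherwise $t\ge2\theta-\xi$, and
$$\Sigma=3(\sigma'+t')+\sigma'+4\mu+3t\ge20\theta-11\xi.$$
Adding $11(1-R_6)$ yields $D(\mathbf R)\ge20\theta-o(\theta)$. For small $\theta$, this contradicts $D(\mathbf R)<19\theta$. ∎
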